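\documentclass{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm,a4wide}
\newcommand{\Z}{\mathbb Z}\newcommand{\Q}{\mathbb Q}\newcommand{\C}{\mathbb C}
\newcommand{\F}{\mathbb F}\newcommand{\A}{\mathbb A}\renewcommand{\O}{\mathcal O}
\newcommand{\eps}{\varepsilon}\newcommand{\tors}{\mathrm{tors}}
\DeclareMathOperator{\Gal}{Gal}\DeclareMathOperator{\Hom}{Hom}\DeclareMathOperator{\Cl}{Cl}
\newtheorem{theo}{Theorem}[section]
\newtheorem{lemma}[theo]{Lemma}
\newtheorem{prop}[theo]{Proposition}
\newtheorem{cor}[theo]{Corollary}
\newtheorem{conj}[theo]{Conjecture}
\theoremstyle{definition}
\newtheorem{defi}[theo]{Definition}
\newtheorem{rem}[theo]{Remark}

\title{Uniform torsion bounds for CM abelian varieties\\ and torsion in class groups}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\noindent\textbf{Abstract.} For a fixed CM abelian variety $A$, Ratazzi found the best exponent in the inequality $|A(L)_\tors|\ll[L:\Q]^{\gamma}$. We study whether the implied constant can be taken independent of $A$. We prove that this uniformity, on all Hilbert modular varieties, is equivalent to the $\eps$-conjecture on torsion in class groups for CM extensions of fixed totally real fields. In particular it implies the $\eps$-conjecture for all quadratic fields. Two unconditional results give the two directions: a uniform bound with the optimal exponent and a class group factor, valid in every dimension, and a construction of CM abelian varieties with large torsion from class groups of large rank.

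\medskip
\noindent\textit{Classification:} 11G15, 11G10, 11R29, 14K22.

\section{Introduction and results}

Let $A$ be an abelian variety of dimension $g$ over a number field. Denote by $\gamma(A)$ the infimum of the $x>0$ such that $|A(L)_\tors|\ll_A[L:\Q]^x$ for all finite extensions $L$ of the base field. Masser showed that $\gamma(A)\le g$. Ratazzi \cite{Rat} computed $\gamma(A)$ in the CM case and proposed a general formula. Le Fourn, Lombardo and Zywina \cite{LLZ} proved that formula for every $A$ satisfying the Mumford--Tate conjecture. In these results the constants depend on $A$. The uniform boundedness problem, on the other hand, asks for bounds in terms of $g$ and $[L:\Q]$ only. This article is about whether, in the CM case, one can have both the optimal exponent and a uniform constant.

We say that $A$ has \emph{CM by $E$} if $E$ is a product of CM fields, of total degree $2g$, embedded in $\mathrm{End}(A_\C)\otimes\Q$. The Mumford--Tate group of $A$ is then a torus $T$. Let $X$ be its character group. The weights of $T$ on $H_1(A(\C),\Q)$ are characters $\chi_\tau\in X$ indexed by the $2g$ elements $\tau\in\Hom(E,\C)$.

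\begin{defi}
For a subspace $W\subset X\otimes\Q$ let $n(W)=|\{\tau:\chi_\tau\in W\}|$. Put
\[\alpha(A)=\max_{W\neq0}\frac{n(W)}{\dim W}.\]
\end{defi}

\begin{theo}[Ratazzi \cite{Rat}]\label{rat}
If the CM abelian variety $A$ has no repeated simple factor, or is isogenous to a power of a simple variety, then $\gamma(A)=\alpha(A)$.
\end{theo}

\noindent\textbf{Question.} Is $|A(L)_\tors|\ll_{g,\eps}[L:\Q]^{\alpha(A)+\eps}$ for all CM abelian varieties $A$ of dimension $g$ over all number fields $L$?

\medskip
For $g=1$ the answer is yes, and Clark and Pollack \cite{CP} determined the exact order of growth. In higher dimension Silverberg \cite{Sil} and Gaudron and R\'emond \cite{GR} gave uniform bounds for the order of a torsion point. Lombardo \cite{Lom} made explicit Ribet's estimates \cite{Rib} for division fields. We show that the Question is tied to the following conjecture, raised by Brumer and Silverman \cite{BS}, Duke \cite{Duk} and Zhang \cite{Zha}. We write $D_K$ for the absolute value of the discriminant of $K$.

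\begin{conj}[$\eps$-conjecture]\label{eps}
For number fields $K$ of fixed degree, fixed $m\geq1$ and every $\eps>0$, one has $|\Cl(K)[m]|\ll D_K^\eps$.
\end{conj}

To our knowledge this is open for every odd prime $m$, even for imaginary quadratic fields. See \cite{EV} for bounds that save a power over the trivial estimate $D_K^{1/2+\eps}$. Our main result is the following.

\begin{theo}\label{main}
The following statements are equivalent.
\begin{enumerate}
\item[(a)] For every totally real field $F$ and every $\eps>0$, one has
\[|A(L)_\tors|\ll_{F,\eps}[L:\Q]^{\gamma(A)+\eps}\]
for all number fields $L$ and all $A/L$ with CM by a quadratic extension of $F$.
\item[(b)] For every totally real field $F$, every $m\geq1$ and every $\eps>0$, one has
\[|\Cl(E)[m]|\ll_{F,m,\eps}D_E^\eps\]
for all CM quadratic extensions $E$ of $F$.
\end{enumerate}
\end{theo}

\begin{cor}\label{quad}
Conjecture \ref{eps} implies a positive answer to the Question. Conversely, a positive answer implies Conjecture \ref{eps} for all quadratic fields, real or imaginary, and all $m$.
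\end{cor}

\begin{rem}
We do not prove (a) or (b), so the Question is not settled here. Theorem \ref{main} identifies exactly what is missing when the real subfield is fixed. The next two theorems, from which it follows, are unconditional.
\end{rem}

\begin{theo}\label{upper}
For every $g$ there is an integer $m=m(g)\geq1$ with the following property. If $A/L$ has dimension $g$ and CM by $E$, then
\[|A(L)_\tors|\ll_{g,\eps}\bigl([L:\Q]\cdot|\Cl(E)[m]|\bigr)^{\alpha(A)+\eps}.\]
Moreover, the part of $A(L)_\tors$ of order prime to $D_E$ has cardinality $\ll_{g,\eps}[L:\Q]^{\alpha(A)+\eps}$.
\end{theo}

Here $\Cl(E)$ and $D_E$ refer to the maximal order of $E$; the endomorphism ring of $A$ is arbitrary. The first bound uses the Brauer--Siegel theorem and is ineffective.

\begin{theo}\label{lower}
Let $F$ be totally real of degree $n$, let $q$ be an odd prime, and let $r\geq4$ be even. There are a totally real field $F'$ of degree $g=nq^r$ and a constant $c>0$ with the following property. For every CM quadratic extension $E_0/F$, there exist a number field $L$ and an abelian variety $A/L$, with CM by a quadratic extension of $F'$, such that
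\[\frac{|A(L)_\tors|^{1/\alpha(A)}}{[L:\Q]}\ \geq\ c\,\frac{|\Cl(E_0)[q]|^{\,r-1}}{D_{E_0}^{\,n+1}}
\qquad\text{and}\qquad [L:\Q]\le c^{-1}D_{E_0}^{\,g}.\]
\end{theo}

The exponent $n+1$ does not depend on $r$. This is what allows us to reach an arbitrarily small exponent in (b).

It is known that torsion in class groups obstructs lower bounds for Galois orbits of CM points: see Zhang \cite{Zha}, Tsimerman \cite{Tsi}, and Ullmo and Yafaev \cite{UY}. The global part of the proof of Theorem \ref{upper} follows their approach. The local part uses Ratazzi's filtration of the weights \cite[\S7]{Rat}, refined at ramified primes. There the loss is at most the square root of the conductor of $T$, which is what the class number of $T$ gives back. For Theorem \ref{lower} we work in a situation where almost all of this loss occurs. A CM type built from a quadric over $\F_q$ then makes the reflex norm miss a large part of the class group. That part is measured by a count of generators and relations in the manner of Golod and Shafarevich.

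\medskip
\noindent\textbf{Plan of the article.} Section \ref{s2} collects what we need on the Mumford--Tate torus. Sections \ref{s3} and \ref{s4} prove Theorem \ref{upper}, and Section \ref{s5} proves Theorem \ref{lower}. We deduce Theorem \ref{main} in Section \ref{s6} and treat quadratic fields in Section \ref{s7}.

\section{Background on the Mumford--Tate torus}\label{s2}

In Sections \ref{s2} to \ref{s4}, ``bounded'' means bounded in terms of $g$, and implied constants depend only on $g$ and $\eps$. We write $\omega(N)$ for the number of prime factors of $N$.

\subsection{The torus and the reflex norm}

Let $A$ have CM by $E$, with CM type $\Phi\subset\Hom(E,\C)$. The space $V=H_1(A(\C),\Q)$ is free of rank one over $E$. Let $k\subset\C$ be the field generated by all the images of $E$. It is Galois over $\Q$, of degree at most $(2g)!$.

Let $T_E$ and $T_k$ be the $\Q$-tori with rational points $E^\times$ and $k^\times$. The indicator function of $\Phi$ is a cocharacter $\mu$ of $T_E$, and $T\subset T_E$ is generated by the Galois conjugates of $\mu$. Thus $d=\dim T$ is the dimension of the span of these conjugates, and the $\chi_\tau$ generate $X$. For given $g$, there are only finitely many possibilities for $X$ with its weights, its Galois action and the cocharacter $\mu$. We use this repeatedly.

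The reflex norm $N_\Phi:T_k\to T$ is $x\mapsto N_{k/\Q}(\mu(x))$. It satisfies $N_\Phi(x)\overline{N_\Phi(x)}=N_{k/\Q}(x)$. If $E$ is a field, then
\begin{equation}\label{reflex}
N_\Phi(x)=\prod_{\tau\in\Phi}\tau^{-1}\bigl(N_{k/\tau E}(x)\bigr).
\end{equation}
Since $N_\Phi$ is surjective, it has a section up to isogeny. By the finiteness just noted, there are an integer $m=m(g)\geq 1$ and a homomorphism $\iota:T\to T_k$ such that
\begin{equation}\label{section}
N_\Phi(\iota(t))=t^m.
\end{equation}

The next lemma also follows from \cite{Rat} and \cite{LLZ}; we give a direct proof.

\begin{lemma}\label{alpha}
If $E$ is a field, then $\alpha(A)=2g/d$.
\end{lemma}
\begin{proof}
Choose a set $B$ of $d$ embeddings whose weights form a basis of $X\otimes\Q$. Each Galois translate of $B$ has at most $\dim W$ weights in $W$. The Galois group permutes the $2g$ embeddings transitively, so averaging gives $d\,n(W)/2g\le\dim W$. Equality holds for $W=X\otimes\Q$.
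\end{proof}

\subsection{The Galois action}

We use the main theorem of complex multiplication and its converse; see \cite[\S7]{ST} and \cite[\S2.5]{CCO}.

\begin{theo}[Shimura--Taniyama, Casselman]\label{cm}
Let $L\supset k$ be a number field.
\begin{enumerate}
\item[(i)] Suppose that $A$ and the action of $E$ are defined over $L$. There is a homomorphism $\lambda:\A_L^\times\to E^\times$ with open kernel, equal to $N_\Phi\circ N_{L/k}$ on $L^\times$, such that $\Gal(\overline L/L)$ acts on $V\otimes\A_f$ through its abelianization, the Artin symbol of $s$ acting by
\[\lambda(s)\,N_\Phi(N_{L/k}s)_f^{-1}.\]
\item[(ii)] If $E$ is a field, every homomorphism $\lambda:\A_L^\times\to E^\times$ with open kernel and with this restriction to $L^\times$ arises from an abelian variety of type $(E,\Phi)$ over $L$.
\end{enumerate}
\end{theo}

Let $K_T=\prod_\ell K_\ell$ be the maximal compact subgroup of $T(\A_f)$.

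\begin{lemma}\label{enlarge}
Let $A/L$ have CM by $E$. After an extension of $L$ of bounded degree, Theorem \ref{cm}(i) applies, $\lambda$ takes values in $T(\Q)$, and the Galois image lies in $K_T$.
\end{lemma}
\begin{proof}
Adjoin $k$ and $A[3]$ to $L$; all endomorphisms are then defined over $L$. The composite $\A_L^\times\to E^\times\to(T_E/T)(\Q)$ has open kernel and kills $L^\times$, so it has finite image. The torus $T_E/T$ splits over $k$, so the torsion subgroup of $(T_E/T)(\Q)$ has bounded order. Replace $L$ by the class field of the kernel. Then $\lambda$ has values in $T(\Q)$, and the Galois image is a compact subgroup of $T(\A_f)$.
\end{proof}

\subsection{The class group of the torus}

Put $\Cl(T)=T(\A_f)/T(\Q)K_T$. Let $f_T=\prod_\ell\ell^{f_\ell}$ be the Artin conductor of $X\otimes\Q$. An element $t\in T(\Q)\cap K_T$ is a unit of $E$ with $t\bar t=1$, hence a root of unity. So $T(\Q)\cap K_T$ has bounded order, and there is no regulator to consider. The Brauer--Siegel theorem for tori \cite{Tsi} (see also \cite{UY}) therefore gives
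\begin{equation}\label{bs}
|\Cl(T)|\gg f_T^{1/2-\eps}.
\end{equation}

\begin{lemma}\label{image}
The image of $N_\Phi:\Cl(k)\to\Cl(T)$ has order $\gg f_T^{1/2-\eps}/|\Cl(E)[m]|$.
\end{lemma}
\begin{proof}
By \eqref{section} the image contains the $m$-th powers, so its order is at least $|\Cl(T)|/|\Cl(T)[m]|$. By \eqref{bs} it suffices to bound the kernel of $\Cl(T)\to\Cl(E)$.

Let $t\in T(\A_f)$ represent a class in this kernel. Each $\chi_\tau(t)$ generates a principal ideal of $k$, and hence so does $\chi(t)$ for every $\chi\in X$. As $X$ is free, we can write $t=au$ with $a\in\Hom(X,k^\times)$ and $u\in\Hom(X,\widehat\O_k^\times)$. The cocycle $\sigma\mapsto\sigma(a)/a$ defines a homomorphism from the kernel to
\[H^1\bigl(\Gal(k/\Q),\Hom(X,\O_k^\times)\bigr).\]
If the class of the cocycle vanishes, we can choose $a\in T(\Q)$, and then $u\in K_T$. So this homomorphism is injective. Its target is killed by $[k:\Q]$ and has a bounded number of generators.
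\end{proof}

\section{Theorem \ref{upper}: the $\ell$-adic estimate}\label{s3}

Assume that $L$ is as in Lemma \ref{enlarge}. Fix a prime $\ell$, and let $\Gamma_\ell\subset K_\ell$ be the $\ell$-adic Galois image. Put $H_\ell=A(L)[\ell^\infty]$ and $\alpha=\alpha(A)$.

\begin{prop}\label{local}
There is an open subgroup $U_\ell\subset K_\ell$ containing $\Gamma_\ell$ such that
\[[K_\ell:U_\ell]\gg|H_\ell|^{1/\alpha}\,\ell^{-f_\ell/2}.\]
\end{prop}

\subsection{The filtration of the weights}

Choose a place $w\mid\ell$ of $k$. Let $\O_w$, $\mathfrak p$ and $\F_w$ be the completed local ring, its maximal ideal and its residue field. Let $D\supset I$ be the decomposition and inertia groups, and put $e=|I|$. Normalize the valuation by $v(\ell)=1$. Then $K_\ell=\Hom_D(X,\O_w^\times)$. Define
\[a_\tau=\min_{t\in\Gamma_\ell}v(\chi_\tau(t)-1),\qquad
U_\ell=\{t\in K_\ell:\ v(\chi_\tau(t)-1)\geq a_\tau\text{ for all }\tau\}.\]
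Since $H_\ell$ is finite, no weight is trivial on $\Gamma_\ell$. Thus $a_\tau\in\frac1e\Z_{\geq0}$ and $U_\ell$ is open. The function $\tau\mapsto a_\tau$ is $D$-invariant.

For an integer $j\geq0$, let $X_j\subset X$ be generated by the $\chi_\tau$ with $a_\tau>j/e$, and put $W_j=X_j\otimes\Q$. These spaces are $D$-stable, decreasing, and eventually zero. Set
\[b=\frac1e\sum_{j\geq0}\dim W_j.\]

\begin{lemma}\label{size}
We have $|H_\ell|\le\ell^{\alpha b}$.
\end{lemma}
\begin{proof}
For each $\tau$ choose $t_\tau\in\Gamma_\ell$ attaining the minimum $a_\tau$. Let $\O'$ be a finite unramified extension of $\O_w$ whose residue field has more than $2g$ elements. A vector space over this residue field is not a union of $2g$ hyperplanes. Hence some combination $x=\sum c_\tau(t_\tau-1)$, with $c_\tau\in\O'$, has an eigenvalue of valuation exactly $a_\tau$ on the $\tau$-eigenline for every $\tau$. This $x$ preserves $T_\ell(A)\otimes\O'$ and kills $H_\ell\otimes\O'$. Therefore
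\[\log_\ell|H_\ell|\le v(\det x)=\sum_\tau a_\tau=\frac1e\sum_{j\geq0}|\{\tau:a_\tau>j/e\}|\le\frac1e\sum_{j\geq0}n(W_j)\le\alpha b.\qedhere\]
\end{proof}

It remains to prove that $[K_\ell:U_\ell]\gg\ell^{\,b-f_\ell/2}$. Fix $\ell_0=\ell_0(g)$ such that no prime $\ell>\ell_0$ divides $[k:\Q]$ or the order of the torsion subgroup of a quotient of $X$ by a set of weights.

\subsection{Small primes}

Suppose $\ell\le\ell_0$. There are only finitely many possibilities for $k_w$, for the $D$-module $X$ with its weights, and for the chain of sets $\{\tau:a_\tau>j/e\}$ with repetitions removed. The exponential embeds the rank $d$ lattice $\mathcal L=\Hom_D(X,\ell^2\O_w)$ in $K_\ell$.

Since the $W_j$ are $D$-stable, we can choose $\Z_\ell$-coordinates $x_1,\dots,x_d$ on $\mathcal L$, depending only on these data, such that the first $\dim W_j$ of them span $W_j\otimes k_w$ for each $j$. For $i\le\dim W_j$, the form $x_i$ is then a combination, with bounded coefficients, of the $\chi_\tau$ with $a_\tau>j/e$. Hence $\exp(x)\in U_\ell$ forces
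\[v(x_i(x))\geq\tfrac1e\,|\{j:\dim W_j\geq i\}|-O(1).\]
Summing over $i$ gives $[K_\ell:U_\ell]\gg\ell^{\,b}$.

\subsection{Large primes}

Suppose $\ell>\ell_0$. The ramification is tame, so $f_\ell=d-\dim(X\otimes\Q)^I$. The cyclic group $I$ acts on $\mathfrak p/\mathfrak p^2$ by a faithful character $\eta$, which we lift to characteristic zero. For a rational representation $W$ of $I$, let $\nu_j(W)$ be the multiplicity of $\eta^j$ in $W$.

\begin{lemma}\label{graded}
We have $[K_\ell:U_\ell]\gg\ell^{\sum_{j\geq0}\nu_j(W_j)}$.
\end{lemma}
\begin{proof}
Put $K^0=K_\ell$ and $\mathrm{gr}^0=\F_w^\times$. For $j\geq1$ put $K^j=\Hom_D(X,1+\mathfrak p^j)$ and $\mathrm{gr}^j=\mathfrak p^j/\mathfrak p^{j+1}$. Then
\[[K_\ell:U_\ell]=\prod_{j\geq0}\bigl[K^j:(U_\ell\cap K^j)K^{j+1}\bigr].\]
The natural map $K^j\to\Hom_D(X_j,\mathrm{gr}^j)$ kills $(U_\ell\cap K^j)K^{j+1}$, so it suffices to bound its image from below.

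For $j\geq1$ the map is onto, because $X/X_j$ has no $\ell$-torsion and taking $D$-invariants is exact on $\Z_\ell[D]$-modules. The $I$-invariants of $\Hom(X_j,\mathrm{gr}^j)$ form an $\F_w$-space of dimension $\nu_j(W_j)$, with a semilinear action of $D/I$. By Hilbert 90 the target has $\ell^{\nu_j(W_j)}$ elements.

For $j=0$, Teichm\"uller lifts show that $K^0$ maps onto $\Hom_D(X,\F_w^\times)$. There is a $D$-stable $X'\subset X$ such that $X_0\oplus X'$ has bounded index in $X$. So the image in $\Hom_D(X_0,\F_w^\times)$ has bounded index. This last group contains the $\F_\ell$-points of the torus whose character group is the torsion-free quotient of the coinvariants $(X_0)_I$. It therefore has at least $(\ell-1)^{\nu_0(W_0)}$ elements.
\end{proof}

\begin{lemma}\label{half}
For a rational representation $Y$ of $I$ and an integer $h\geq0$,
\[\sum_{0\le j<h}\nu_j(Y)\geq\frac he\dim Y-\frac12\dim(Y/Y^I).\]
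\end{lemma}
\begin{proof}
Replacing $h$ by $h+e$ adds $\dim Y$ to both sides, so assume $1\le h\le e$. If $h\le e/2$, the right side is at most $\dim Y^I=\nu_0(Y)$. If $h>e/2$, use that $\nu_j(Y)=\nu_{e-j}(Y)$, as $Y$ is rational. The left side is then at least $\dim Y^I+\frac12\dim(Y/Y^I)$, which suffices.
\end{proof}

Choose $I$-stable subspaces $Y_h$ with $W_j=\bigoplus_{h>j}Y_h$. Applying Lemma \ref{half} to each $Y_h$ and summing, we get
\[\sum_{j\geq0}\nu_j(W_j)\geq b-\tfrac12\dim(W_0/W_0^I)\geq b-\tfrac12f_\ell.\]
Together with Lemmas \ref{size} and \ref{graded}, this proves Proposition \ref{local}.\qed

\section{Theorem \ref{upper}: from local to global}\label{s4}

We may assume that $L$ is as in Lemma \ref{enlarge}. Let $H$ be a product of some of the groups $H_\ell$. For $\ell$ dividing $|H|$ take $U_\ell$ from Proposition \ref{local}; for the other primes take $U_\ell=K_\ell$. Put $U=\prod U_\ell$, and consider
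\[N_\Phi:\A_k^\times\longrightarrow T(\A_f)/T(\Q)U.\]
This map kills $k^\times$. It also kills $N_{L/k}\A_L^\times$, by Theorem \ref{cm}(i), since $\lambda$ has values in $T(\Q)$ and the Galois image lies in $U$. By class field theory its image $Q$ has order at most $[L:k]$.

The group $Q$ maps onto $N_\Phi(\Cl(k))\subset\Cl(T)$. By \eqref{section}, the kernel of this surjection contains the image of $K_T^m$. The indices $[K_\ell:K_\ell^m]$ and the order of $T(\Q)\cap K_T$ are bounded. So for some $c=c(g)>0$,
\[[L:\Q]\gg|N_\Phi(\Cl(k))|\prod_{\ell\,\mid\,|H|}c\,[K_\ell:U_\ell].\]
Put $f_H=\prod_{\ell\,\mid\,|H|}\ell^{f_\ell}$. Since $C^{\omega(N)}\ll_{C,\eps}N^\eps$, Proposition \ref{local} gives
\begin{equation}\label{glob}
[L:\Q]\gg|N_\Phi(\Cl(k))|\cdot|H|^{1/\alpha-\eps}f_H^{-1/2}.
\end{equation}
If $|H|$ is prime to $D_E$, then $f_H=1$, and the second assertion of the theorem follows.

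Now take $H=A(L)_\tors$. The exponents $f_\ell$ are bounded, so $f_H\le|H|^{O(1)}$. Also $f_H\le f_T$. By Lemma \ref{image} and \eqref{glob},
\[[L:\Q]\cdot|\Cl(E)[m]|\gg|H|^{1/\alpha-\eps}f_H^{-\eps}\geq|H|^{1/\alpha-O(\eps)}.\]
This is the first assertion.\qed

\section{Theorem \ref{lower}: large torsion from large class groups}\label{s5}

Fix $F$, $q$ and $r=2s\geq4$. In this section implied constants depend on these and on $\eps$, but not on $E_0$.

Choose a Galois extension $F_1/\Q$ with group $\Delta=\F_q^s\times\F_q^s$, linearly disjoint from the Galois closure of $F$. For instance, take the compositum of the degree $q$ subfields of $\Q(\zeta_p)$ for $r$ primes $p\equiv1\pmod q$ not dividing $D_F$. It is totally real. Put
\[F'=FF_1,\qquad E=E_0F_1.\]
The Galois closure of $E_0$ is a $2$-extension of that of $F$, so it too is linearly disjoint from $F_1$. Thus $E$ is a CM quadratic extension of $F'$, we have $\Gal(E/E_0)=\Delta$, and
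\[\Hom(E,\C)=\Hom(E_0,\C)\times\Delta,\]
with the Galois group acting independently on the two factors.

\subsection{The CM type}

Consider the quadric $S=\{(x,y)\in\Delta:x\cdot y=0\}$. For $Z\subset\Delta$ write $[Z]$ for the sum of its elements in the group ring. Let $J$ be the augmentation ideal of $\F_q[\Delta]$.

\begin{lemma}\label{quadric}
The elements $[S]$ and $[\Delta]$ of $\F_q[\Delta]$ lie in $J^2$. Moreover $\sum_{\delta\in S}\psi(\delta)\neq0$ for every nontrivial character $\psi:\Delta\to\C^\times$.
\end{lemma}
\begin{proof}
Since $J/J^2\simeq\Delta$, we have $[Z]\in J^2$ exactly when $q$ divides $|Z|$ and the elements of $Z$ add up to $0$ in $\Delta$. Both sets are stable under negation and $q$ is odd, so their elements add up to $0$. Also $|S|=q^{2s-1}+q^s-q^{s-1}$ is divisible by $q$, because $s\geq2$.

Let $\zeta$ be a primitive $q$-th root of unity and $(a,b)\neq(0,0)$. Then
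\[\sum_{(x,y)\in S}\zeta^{a\cdot x+b\cdot y}=\frac1q\sum_{t\in\F_q}\sum_{x,y}\zeta^{t\,x\cdot y+a\cdot x+b\cdot y}=q^{s-1}\sum_{t\neq0}\zeta^{-a\cdot b/t}.\]
The last sum is $q-1$ or $-1$.
\end{proof}

Let $\{\sigma_1,\dots,\sigma_n\}$ be any CM type of $E_0$. Define a CM type of $E$ by
\[\Phi=\bigl(\{\bar\sigma_1\}\times S\bigr)\ \cup\ \bigl(\{\sigma_1\}\times(\Delta\setminus S)\bigr)\ \cup\ \bigl(\{\sigma_2,\dots,\sigma_n\}\times\Delta\bigr).\]

\begin{lemma}\label{rank}
An abelian variety $A$ of type $(E,\Phi)$ satisfies $\alpha(A)\le2g/(g-n)$.
\end{lemma}
\begin{proof}
The span of the conjugates of $\mu$ contains $\mu-\bar\mu$. Let $\psi$ be a nontrivial character of $\Delta$. By Lemma \ref{quadric}, the $\psi$-component of $\mu-\bar\mu$ is a nonzero multiple of $(\mathbf 1_{\sigma_1}-\mathbf 1_{\bar\sigma_1})\otimes\psi$. Its conjugates span a space of dimension $n$. Hence $d\geq n(|\Delta|-1)=g-n$, and Lemma \ref{alpha} applies.
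\end{proof}

\subsection{The classes missed by the reflex norm}

\begin{prop}\label{coker}
The cokernel of $N_\Phi:\Cl(k)\to\Cl(E)$ has order $\gg|\Cl(E_0)[q]|^{r-1}$.
\end{prop}
\begin{proof}
By \eqref{reflex}, the image lies in $[S]\Cl(E)+[\Delta]\Cl(E)$, in additive notation. By Lemma \ref{quadric}, every character $\Cl(E)\to\F_q$ annihilated by $J^2$ vanishes on it. Let $\rho=\dim_{\F_q}\Cl(E_0)[q]$. We construct a space of such characters of dimension at least $(r-1)\rho-O(1)$.

Let $\Sigma$ be the set of primes dividing $qD_{F_1}$. Let $G$ be the Galois group of the maximal extension of $E_0$ unramified outside $\Sigma$, and let $G_E\subset G$ be the subgroup fixing $E$. Put $h^i=\dim H^i(G,\F_q)$. Class field theory gives $h^1\geq\rho$. Tate's Euler characteristic formula \cite[(8.7.4)]{NSW} gives $1-h^1+h^2=-n$, so $h^2\le h^1$.

Let $P$ be the module of all functions $\Delta\to\F_q$, on which $G$ acts by translation. Let $M\subset P$ be the submodule of affine functions. It is annihilated by $J^2$ and fits into an exact sequence
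\[0\to\F_q\to M\to\F_q^{\,r}\to0,\]
with trivial action on the outer terms. The long exact sequence gives
\[\dim H^1(G,M)\geq rh^1-h^2\geq(r-1)\rho.\]
By Shapiro's lemma $H^1(G,P)=\Hom(G_E,\F_q)$. Under this identification the translation action of $\Delta$ on $P$ corresponds, up to inversion, to its action by conjugation. So the image of $H^1(G,M)$ consists of characters annihilated by $J^2$. The kernel of $H^1(G,M)\to H^1(G,P)$ has dimension at most $\dim P=q^r$.

Finally, $E$ has a bounded number of places above $\Sigma$, each of bounded local degree. The characters that are also unramified at these places therefore form a subspace of bounded codimension. They are characters of $\Cl(E)$.
\end{proof}

\subsection{The abelian variety and its field of definition}

Let $\mathfrak d$ be the product of the primes of $E$ ramified over $F'$. Let $N$ be its norm and $R$ the product of the rational primes dividing $N$. Then
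\[R\le D_{E_0},\qquad N\le R^g,\qquad D_E\ll N.\]
The last inequality holds because $F'$ is fixed and the wild part of the relative discriminant is bounded.

Let $T_0\subset T_E$ be the torus defined by the condition that $t\bar t$ is a scalar. It contains the image of $N_\Phi$. Put
\[U=\{u\in T_0(\A_f)\cap\widehat\O_E^\times:\ u\equiv1\bmod3\mathfrak d\},\qquad C=T_0(\A_f)/T_0(\Q)U.\]
An element of $T_0(\Q)\cap U$ is a root of unity congruent to $1$ modulo $3$, so $T_0(\Q)\cap U=\{1\}$. Let $L$ be the class field of $k$ attached to the kernel of $N_\Phi:\A_k^\times\to C$.

\begin{lemma}\label{exists}
There is an abelian variety $A/L$ of type $(E,\Phi)$ with $|A(L)_\tors|\geq N$.
\end{lemma}
\begin{proof}
For $x\in\A_L^\times$ there is a unique $\lambda(x)\in T_0(\Q)$ with $\lambda(x)N_\Phi(N_{L/k}x)_f^{-1}\in U$. By uniqueness, $\lambda$ is a homomorphism with open kernel and agrees with $N_\Phi\circ N_{L/k}$ on $L^\times$. Theorem \ref{cm}(ii) gives an abelian variety over $L$ on which Galois acts through $U$. Identify $V$ with $E$. The lattice $\widehat\O_E$ is Galois-stable, so after an isogeny over $L$ the homology lattice is $\O_E$. The subgroup $\mathfrak d^{-1}/\O_E$ is then fixed pointwise, and it has order $N$.
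\end{proof}

\begin{lemma}\label{degree}
We have $[L:\Q]\ll R^{1+\eps}N^{1/2}\,|\Cl(E_0)[q]|^{-(r-1)}$.
\end{lemma}
\begin{proof}
The degree $[L:k]$ is the order of the image of $N_\Phi$ in $C$. We have $|\Cl(E)|\ll D_E^{1/2+\eps}$. By Proposition \ref{coker}, the image of $N_\Phi$ in $\Cl(E)$ therefore has order $\ll R^\eps N^{1/2}|\Cl(E_0)[q]|^{-(r-1)}$. It remains to show that the kernel of $C\to\Cl(E)$ has order $\ll R^{1+\eps}$.

Represent a class in this kernel by $t=yu\in T_0(\A_f)$, with $y\in E^\times$ and $u\in\widehat\O_E^\times$. Write $t\bar t=az$ with $a\in\Q_{>0}$ and $z\in\widehat\Z^\times$. Then $y\bar y/a$ is a unit of $F'$, well defined modulo norms of units of $E$. These norms include the squares. So on a subgroup of index at most $2^g$ we can arrange that $y\bar y=a$ and $u\bar u=z$. On that subgroup $y\in T_0(\Q)$, and the class of $t$ is determined by $u$ modulo $3\mathfrak d$.

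Complex conjugation acts trivially on $\O_E/\mathfrak d$, so $u^2\equiv z\pmod{\mathfrak d}$. There are at most $R$ choices for $z$ modulo $\mathfrak d$, and each has at most $2^{g\omega(R)}$ square roots. Passing from $\mathfrak d$ to $3\mathfrak d$ costs a factor at most $3^{2g}$.
\end{proof}

By Lemmas \ref{rank} and \ref{exists},
\[|A(L)_\tors|^{1/\alpha(A)}\geq N^{\frac12-\frac n{2g}}\geq N^{1/2}R^{-n/2}.\]
Take $\eps=1/2$ in Lemma \ref{degree}. Since $n/2+3/2\le n+1$ and $R\le D_{E_0}$, the first inequality of Theorem \ref{lower} follows. The same lemma gives $[L:\Q]\ll R^{(g+3)/2}\le D_{E_0}^{\,g}$, which is the second.\qed

\section{Theorem \ref{main}: the equivalence}\label{s6}

An abelian variety with CM by a field is isogenous to a power of a simple one. So $\gamma(A)=\alpha(A)$ for the varieties in (a), by Theorem \ref{rat}.

\medskip
\noindent\textbf{(b) implies (a).} Let $A/L$ have CM by a quadratic extension $E$ of $F$. Suppose that a prime $\ell\nmid D_F$ ramifies in $E$. Then some element of inertia at $\ell$ sends an embedding $\tau$ to $\bar\tau$. The weights $\chi_\tau$ and $\chi_{\bar\tau}$ are distinct, as they take different values on $\mu$. Hence $\ell$ divides $f_T$. The exponents in $D_E$ are bounded, so $D_E\ll_F f_T^{O(1)}$.

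Statement (b) and Lemma \ref{image} now give $|N_\Phi(\Cl(k))|\gg_{F,\eps}f_T^{1/2-\eps}$. Insert this into \eqref{glob} with $H=A(L)_\tors$, and use $f_H\le f_T$ and $f_H\le|H|^{O(1)}$. We obtain $[L:\Q]\gg_{F,\eps}|H|^{1/\alpha-O(\eps)}$, which is (a).

\medskip
\noindent\textbf{(a) implies (b).} Let $E_0/F$ be a CM quadratic extension. Since $|B[mm']|\le|B[m]|\,|B[m']|$ for a finite abelian group $B$, we may assume that $m=q$ is prime.

For $q=2$ the bound is genus theory. The rank of $\Cl(E_0)[2]$ is at most twice the rank of its $\Gal(E_0/F)$-invariants. By Chevalley's ambiguous class number formula, this is $O_F(1+\omega(D_{E_0}))$.

Let $q$ be odd, fix an even $r\geq4$, and take $F'$, $A$ and $L$ from Theorem \ref{lower}. The field $F'$ does not depend on $E_0$. Apply (a) to $F'$ with $\eps=1/g$. As $\alpha(A)\geq1$, we get
\[\frac{|\Cl(E_0)[q]|^{r-1}}{D_{E_0}^{\,n+1}}\ll\frac{|A(L)_\tors|^{1/\alpha(A)}}{[L:\Q]}\ll[L:\Q]^{1/g}\ll D_{E_0}.\]
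Thus $|\Cl(E_0)[q]|\ll_{F,q,r}D_{E_0}^{(n+2)/(r-1)}$. Since $r$ can be arbitrarily large, (b) follows.\qed

\section{The particular case of quadratic fields}\label{s7}

\begin{proof}[Proof of Corollary \ref{quad}]
Assume Conjecture \ref{eps}. Up to geometric isogeny write $A=\prod A_i$ with $A_i$ simple, and take $E=\prod\mathrm{End}(A_i)\otimes\Q$. The weights of each $A_i$ are distinct, because its CM type is primitive. So every prime dividing $D_E$ divides $f_T$, and $D_E\le f_T^{O(1)}$. The proof that (b) implies (a) now applies with constants depending only on $g$ and $\eps$.

Conversely, a positive answer to the Question gives (a), hence (b). Taking $F=\Q$ covers imaginary quadratic fields. For real quadratic $K$, the prime $2$ is covered by genus theory. Let $q$ be an odd prime and $F=\Q(\zeta_q)^+$. Discarding at most one field, assume $K\not\subset\Q(\zeta_q)$.

The biquadratic extension $K(\zeta_q)/F$ has two CM intermediate fields: $\Q(\zeta_q)$, and a field $E$ with $D_E\ll_q D_K^{O_q(1)}$. The minus part of $\Cl(K(\zeta_q))[q]$ is the direct sum of the minus parts for these two fields. By the reflection theorem \cite[Theorem 10.11]{Was}, the rank of the plus part exceeds the rank of the minus part by at most one. Finally $\Cl(K)[q]$ injects into the plus part, since $[K(\zeta_q):K]$ is prime to $q$. Therefore $|\Cl(K)[q]|\ll_q|\Cl(E)[q]|\ll_{q,\eps}D_K^\eps$.
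\end{proof}

A single dimension already has strong consequences, even for CM types whose Mumford--Tate group is as large as possible.

\begin{prop}
Let $q$ be an odd prime. Suppose that the Question has a positive answer for the abelian varieties of dimension $g=q^4$ with $\dim T=g+1$. Then $|\Cl(K)[q]|\ll_{q,\eps}D_K^{1/6+\eps}$ for all imaginary quadratic fields $K$.
\end{prop}
\begin{proof}
Use the construction of Section \ref{s5} with $F=\Q$, $r=4$ and $E_0=K$. In the proof of Lemma \ref{rank}, the trivial character now contributes too, because $|\Delta|-2|S|$ is odd. The constant function $\mu+\bar\mu$ contributes one more dimension. So $d=g+1$ and $1/\alpha(A)=\frac12+\frac1{2g}$.

If $\ell\mid R$ is unramified in $F_1$, then every prime of $F_1$ above $\ell$ ramifies in $E$. Hence $N\gg R^g$. The hypothesis and Lemmas \ref{exists} and \ref{degree} give
\[N^{1/2}R^{1/2}\ll[L:\Q]^{1+\eps}\ll R^{1+O(\eps)}N^{1/2}\,|\Cl(K)[q]|^{-3}.\]
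Since $R\le D_K$, the result follows.
\end{proof}

\end{document}
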